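\documentclass[12pt,a4paper,oneside,reqno]{amsart}

\usepackage{amssymb,cite,url,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[]{On the maximization of higher eigenvalues\\
for an exterior Robin problem\\ with a prescribed perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_k(\Omega,\beta)$ be the $k$th eigenvalue of the Laplacian outside a bounded
simply connected domain $\Omega\subset\RR^2$ of perimeter $2\pi R$, with an attractive
Robin condition of strength $\beta$. Krej\v{c}i\v{r}\'{\i}k and Lotoreichik conjectured that
$E_2$ is maximized by the disk. We disprove this, by smooth star-shaped domains, whenever
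$\beta R\ge 66$. For every $k$ we also find the best constant $c_k$ such that
$E_k(\Omega,\beta)\le-\beta^2+c_k\beta/R+o(\beta)$ as $\beta\to+\infty$ for each piecewise
smooth $\Omega$. It equals $\frac43-\frac2\pi\arcsin\frac{\sqrt3}{4}$ for $k=2$ and $(k+2)/3$
otherwise, while the disk gives the value $1$ for all $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^2$ be a bounded simply connected Lipschitz domain with boundary $\Sigma$,
and put $\Omega^\ext:=\RR^2\setminus\overline\Omega$. For $\beta>0$ the quadratic form
\[
h_\beta(f)=\iint_{\Omega^\ext}|\nabla f|^2\,\dd x-\beta\int_\Sigma|f|^2\,\dd s,
\qquad f\in H^1(\Omega^\ext),
\]
where $\dd s$ is the arc length, is closed and bounded from below. It generates the Laplacian
in $\Omega^\ext$ with the condition $\partial f/\partial\nu+\beta f=0$ on $\Sigma$, the unit normal $\nu$
pointing into $\Omega^\ext$. The essential spectrum of this operator is $[0,+\infty)$. Hence the numbers
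\[
E_k(\Omega,\beta):=\inf_{\substack{F\subset H^1(\Omega^\ext)\\ \dim F=k}}\ \max_{0\ne f\in F}
\frac{h_\beta(f)}{\|f\|^2_{L^2(\Omega^\ext)}},\qquad k\in\NN,
\]
are non-positive, and the negative ones are the discrete eigenvalues counted with multiplicities.
They obey the scaling law
\begin{equation}\label{eq-scale}
E_k(\lambda\Omega,\beta/\lambda)=\lambda^{-2}E_k(\Omega,\beta),\qquad\lambda>0.
\end{equation}
We write $|\Sigma|$ for the perimeter, $B_R$ for the disk of radius $R$ centered at the origin, and $\kappa$ for the
curvature of $\Sigma$, with the sign chosen so that $\kappa=1/R$ for $B_R$.

Isoperimetric problems for attractive Robin conditions go back to Bareket~\cite{bar}, who asked whether
the disk maximizes the first eigenvalue of the interior problem at fixed area. Freitas and
Krej\v{c}i\v{r}\'{\i}k~\cite{fk} showed that annuli do better for large $\beta$, while at fixed perimeter the disk is
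optimal for all $\beta$, see~\cite{afk}. For the exterior problem, Krej\v{c}i\v{r}\'{\i}k and
Lotoreichik~\cite{kl18,kl20} proved that the disk maximizes $E_1$ among smooth simply connected domains
under either constraint. In \cite[Conjecture~1.2]{kl24} they conjectured the same for the second eigenvalue:
\begin{equation}\label{eq-conj}
E_2(\Omega,\beta)\le E_2(B_R,\beta),
\end{equation}
where $B_R$ has the same perimeter or the same area as $\Omega$.
For convex $\Omega$ the inequality is known if $1/R$ is the maximal curvature of $\Sigma$~\cite{el}, and
also if the elastic energy is prescribed~\cite{kl24}. The latter paper also contains a monotonicity result for
centrally symmetric star-shaped domains. The area constraint is the subject of the recent work~\cite{kl26}.

The asymptotics for large $\beta$ speak in favor of the conjecture. Pankrashkin~\cite{pank} proved that
$E_1(\Omega,\beta)=-\beta^2+\beta\min\kappa+O(\beta^{2/3})$ if $\Sigma$ is piecewise smooth and $\Omega^\ext$
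has no corners of opening less than $\pi$. For smooth boundaries, the first two terms are the same for all
$E_k$, see~\cite{emp,pp}. Since $\min\kappa<2\pi/|\Sigma|$ for a smooth domain other than a disk, each such domain
satisfies the fixed-perimeter version of \eqref{eq-conj} once $\beta$ is large enough.
The purpose of this paper is to show that this version is nevertheless false, and to find the
inequalities which replace it for large $\beta$.

We call $\Omega$ \emph{star-shaped} if in polar coordinates $(r,\omega)$ it is given by $r<\rho(\omega)$ with a
positive Lipschitz periodic function $\rho$, and \emph{smooth star-shaped} if $\rho\in C^\infty$.

\begin{theorem}\label{thm1}
Let $\beta,R>0$ with $\beta R\ge66$. There is a smooth star-shaped domain $\Omega$ of perimeter $2\pi R$ such that
\[
E_2(B_R,\beta)<E_2(\Omega,\beta)<0.
\]
\end{theorem}

To state the second result, let $\cP$ be the class of bounded simply connected Lipschitz domains whose boundary consists
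of finitely many regular arcs, each $C^\infty$ up to its endpoints. Set
\[
c_2:=\frac43-\frac2\pi\arcsin\frac{\sqrt3}{4}=1.048\ldots,\qquad c_k:=\frac{k+2}{3}\quad\text{for }k\ne2.
\]

\begin{theorem}\label{thm2}
Let $k\in\NN$ and $R>0$.
\begin{itemize}
\item[(a)] Every $\Omega\in\cP$ of perimeter $2\pi R$ satisfies
\[
\limsup_{\beta\to+\infty}\frac{E_k(\Omega,\beta)+\beta^2}{\beta}\le\frac{c_k}{R}.
\]
\item[(b)] For every $\varepsilon>0$ there is a star-shaped $\Omega\in\cP$ of perimeter $2\pi R$, bounded by
circular arcs of a common curvature $\kappa>(c_k-\varepsilon)/R$, such that
\[
E_k(\Omega,\beta)=-\beta^2+\kappa\beta+O(1)\text{ as }\beta\to+\infty.
\]
\end{itemize}
\end{theorem}

Thus the first eigenvalue is the only one for which the disk is asymptotically optimal.

\begin{corollary}\label{cor}
Let $k\ge2$, $R>0$ and $\varepsilon>0$. For all sufficiently large $\beta$ there is a smooth star-shaped $\Omega$
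of perimeter $2\pi R$ with
\[
E_k(\Omega,\beta)-E_k(B_R,\beta)>(c_k-1-\varepsilon)\,\beta/R.
\]
If $k\ge3$, then for large $\beta$ the disk does not maximize $E_k$ among smooth star-shaped domains of area $\pi R^2$ either.
\end{corollary}

The mechanism is the following. A corner at which $\Omega^\ext$ has an opening $2\varphi<\pi$ will be called a
\emph{notch} of half-opening $\varphi$. Cutting a notch into a disk makes the boundary longer. It also produces
eigenvalues far below $-\beta^2$, but if the notch is not too sharp, it produces only one. The next eigenvalue is
then governed by the smallest curvature of the smooth pieces. This curvature need not decrease, whereas that of the
comparison disk does. The two convex corners of $\Omega$ at the mouth of the notch do no harm.

We follow the method of \cite{pank}: one decouples thin strips along the smooth pieces of the boundary, notes that
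they do not overlap at the corners which are reflex for $\Omega^\ext$, and removes the Jacobian, after which the curvature
appears as a shift of $\beta$ in a one-dimensional problem. The eigenvalues created by corners were studied in
\cite{lp,kp,khal}. Those which follow them were analyzed in \cite{kop} for bounded curvilinear polygons under a
non-resonance condition on the angles. Lemma~\ref{lem-main} below is an estimate of the same kind which needs no such condition.
It uses one published result on infinite sectors, quoted in Section~\ref{sec2}. The proof of Theorem~\ref{thm1} does not depend on it.

\section{Bracketing on thin strips and near corners}\label{sec2}

This section contains the estimates from which both theorems will be derived. The letter $C$ stands for positive constants
independent of $\beta$ and of the function being estimated. We repeatedly use that $E_{m+1}\ge c$ if
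$h_\beta(f)\ge c\|f\|^2$ for all $f$ satisfying $m$ linear conditions. The main estimate is as follows.

\begin{lemma}\label{prop-main}\label{lem-main}
Let $\Omega\in\cP$ be bounded by circular arcs with $\kappa=1$, and let it have exactly $m\ge0$ notches, all of
half-opening greater than $\pi/6$. Then $E_{m+1}(\Omega,\beta)\ge-\beta^2+\beta-C$ for all $\beta\ge1$.
\end{lemma}

We treat the strips and the notches separately. If $g(r)=r^{-1/2}v(r)$, an integration by parts gives, for $0<R<R'$,
\begin{equation}\label{eq-sub}
\int_R^{R'}|g'|^2\,r\,\dd r=\int_R^{R'}\Big(|v'|^2-\frac{|v|^2}{4r^2}\Big)\dd r+\frac{|v(R)|^2}{2R}-\frac{|v(R')|^2}{2R'}.
\end{equation}
So, outside $B_R$, this substitution replaces $\beta$ by $b:=\beta-1/(2R)$. For $b>0$, the trial functions
$r^{-1/2}e^{-b(r-R)}e^{ij\omega}$ with $|j|\le n:=\lfloor k/2\rfloor$ yield
\begin{equation}\label{eq-disk}
E_k(B_R,\beta)\le-b^2+\frac{n^2-\frac14}{R^2}=-\beta^2+\frac\beta R+\frac{n^2-\frac12}{R^2},\qquad k\ge2.
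\end{equation}

\begin{lemma}\label{lem-strip}
Let $I$ be an interval of length at most $2\pi$, let $a\in(0,+\infty]$, and let $S:=\{1<r<1+a,\ \omega\in I\}$.
For $\beta\ge1$ and $f\in H^1(S)$ one has
\[
\iint_S|\nabla f|^2\,\dd x-\beta\int_I|f(1,\omega)|^2\,\dd\omega\ge\big(-\beta^2+\beta-C_a\big)\iint_S|f|^2\,\dd x,
\]
where $C_a\ge\frac12$ depends on $a$ only and $C_\infty=\frac12$.
\end{lemma}

\begin{proof}
We drop the angular derivative and work on each ray. For $a=+\infty$, combine \eqref{eq-sub} with the inequality
\[
\int_1^\infty|v'|^2\,\dd r-b|v(1)|^2\ge-b^2\int_1^\infty|v|^2\,\dd r,\qquad b=\beta-\tfrac12,
\]
which follows by expanding $\int_1^\infty|v'+bv|^2\,\dd r\ge0$. This gives the constant $-b^2-\frac14=-\beta^2+\beta-\frac12$.

For finite $a$, take smooth real functions $\xi,\zeta$ of $r$ with $\xi^2+\zeta^2=1$, $\xi(1)=1$ and $\xi=0$ near $1+a$. Then
$|g'|^2\ge|(\xi g)'|^2-(\xi'^2+\zeta'^2)|g|^2$. It remains to apply the first case to $\xi g$ and to note that the constant found there is negative.
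\end{proof}

Consider now the sector $U_\varphi:=\{|\omega|<\varphi\}$ and the form
\[
q_{\varphi,b}(Z):=\iint_{U_\varphi}|\nabla Z|^2\,\dd x-b\int_{\partial U_\varphi}|Z|^2\,\dd s,\qquad Z\in H^1(U_\varphi),\quad b>0.
\]
Khalile and Pankrashkin~\cite{kp} proved that for $\pi/6\le\varphi<\pi/2$ the spectrum of the associated operator below $-b^2$
consists of exactly one simple eigenvalue. We need the case $\varphi=\pi/6$: there is $\psi_b\in L^2(U_{\pi/6})$ such that
\begin{equation}\label{eq-kp}
q_{\pi/6,b}(Z)\ge-b^2\|Z\|^2\quad\text{for all } Z\in H^1(U_{\pi/6}) \text{ orthogonal to }\psi_b.
\end{equation}
A curved notch will be compared with $U_{\pi/6}$ by stretching the variable along each side. A linear
change of variables of this type underlies the comparison of different sectors in~\cite{kp}.

\begin{lemma}\label{lem-notch}
Let $\Omega$ be as in Lemma~\ref{lem-main} and let $P$ be one of its notches. There is $\delta>0$ such that, for each $\beta\ge1$,
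the inequality
\[
h_\beta(f)\ge(-\beta^2+\beta-C)\|f\|^2
\]
holds for all $f\in H^1(\Omega^\ext)$ which vanish for $|x-P|>\delta$ and satisfy one linear condition, depending on $\beta$.
\end{lemma}

\begin{proof}
Let $\varphi\in(\pi/6,\pi/2)$ be the half-opening. After a rigid motion $P=0$, and near $P$ the domain $\Omega$ is the union of the
unit disks centered at $(-\sin\varphi,\pm\cos\varphi)$. In the upper half-plane we use the coordinates $(s,t)$ given by
\[
x=(-\sin\varphi,\cos\varphi)+(1+t)\big(\sin(\varphi+s),-\cos(\varphi+s)\big).
\]
Near $P$ the upper half of $\Omega^\ext$ is described by
\[
s>0,\qquad 0<t<T(s):=\frac{\cos\varphi}{\cos(\varphi+s)}-1.
\]
Here $t=0$ corresponds to $\Sigma$, and $t=T(s)$ to the axis $x_2=0$. Put $v:=\sqrt{1+t}\,f$ and $b:=\beta-\frac12$.
By \eqref{eq-sub}, the contribution of the upper half-plane to $h_\beta(f)$ is
\begin{multline*}
h^+:=\iint\Big(\frac{|v_s|^2}{(1+t)^2}+|v_t|^2-\frac{|v|^2}{4(1+t)^2}\Big)\dd s\,\dd t\\
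-b\int|v(s,0)|^2\,\dd s-\int\frac{|v(s,T(s))|^2}{2(1+T(s))}\,\dd s,
\end{multline*}
and its contribution to $\|f\|^2$ is $\iint|v|^2\,\dd s\,\dd t$.

Introduce the variable $\sigma:=\sqrt3\,T(s)$, the smooth function $J(\sigma):=\dd s/\dd\sigma$, and $z:=\sqrt J\,v$.
Extended by zero, $z$ is an $H^1$ function on
\[
W:=\{(\sigma,t):\ 0<t<\sigma/\sqrt3\,\}.
\]
This set is congruent to one half of $U_{\pi/6}$, with $t=0$ as the side and $t=\sigma/\sqrt3$ as the bisector.
We have $|v|^2\dd s=|z|^2\dd\sigma$, $|v_t|^2\dd s=|z_t|^2\dd\sigma$ and
\[
|v_s|^2\,\dd s=\frac1{J^2}\Big|z_\sigma-\frac{J'}{2J}\,z\Big|^2\dd\sigma.
\]
Since $1/J(0)=\sqrt3\tan\varphi>1$, one can choose $\delta>0$ and $\varepsilon>0$ so that $J^{-2}(1+t)^{-2}\ge1+2\varepsilon$ on the support of $z$.
Consequently,
\[
\iint\frac{|v_s|^2}{(1+t)^2}\,\dd s\,\dd t\ge\iint_W\big((1+\varepsilon)|z_\sigma|^2-C|z|^2\big)\,\dd\sigma\,\dd t.
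\]
The surplus $\varepsilon|z_\sigma|^2$ absorbs the last term of $h^+$. Indeed, the absolute value of that term is at most
\[
\frac{\sqrt3}{2}\int_0^\infty\big|z(\sqrt3\,t,t)\big|^2\,\dd t\le\sqrt3\iint_W|z|\,|z_\sigma|\,\dd\sigma\,\dd t
\le\iint_W\big(\varepsilon|z_\sigma|^2+C|z|^2\big)\,\dd\sigma\,\dd t.
\]
We arrive at
\[
h^+\ge\iint_W\big(|z_\sigma|^2+|z_t|^2-C|z|^2\big)\,\dd\sigma\,\dd t-b\int_0^\infty|z(\sigma,0)|^2\,\dd\sigma.
\]

Apply the mirror image of this construction in the lower half-plane. The two functions $z$ have the same trace on the bisector,
so together they form a function $Z\in H^1(U_{\pi/6})$. It depends linearly on $f$, and
\[
\|Z\|=\|f\|,\qquad h_\beta(f)\ge q_{\pi/6,b}(Z)-C\|Z\|^2.
\]
Under the condition $Z\perp\psi_b$ the claim follows from \eqref{eq-kp}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-main}]
Let $P_1,\dots,P_m$ be the notches, and let $\delta$ be so small that Lemma~\ref{lem-notch} applies to each of them and
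the closed disks of radius $\delta$ around them are disjoint. Choose smooth real functions $\chi_0,\dots,\chi_m$ with $\sum_j\chi_j^2=1$ such that,
for $j\ge1$, $\chi_j=1$ if $|x-P_j|<\delta/2$ and $\chi_j=0$ if $|x-P_j|>\delta$. Then
\begin{equation}\label{eq-ims}
h_\beta(f)=\sum_{j=0}^mh_\beta(\chi_jf)-\sum_{j=0}^m\big\|f\,\nabla\chi_j\big\|^2\ge\sum_{j=0}^mh_\beta(\chi_jf)-C\|f\|^2.
\end{equation}
Remove from $\Sigma$ the points at distance less than $\delta/4$ from a notch. What is left is a finite union of circular arcs, which meet
only at points where the opening of $\Omega^\ext$ is at least $\pi$. Therefore, for small $a>0$, the outer normal strips of width $a$ over these
arcs lie in $\Omega^\ext$ and are pairwise disjoint. They are annular sectors as in Lemma~\ref{lem-strip}, and the trace of $\chi_0f$ vanishes on the removed part of $\Sigma$.
Applying that lemma on the strips and dropping the gradient elsewhere, we get
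\[
h_\beta(\chi_0f)\ge(-\beta^2+\beta-C_a)\|\chi_0f\|^2.
\]
By Lemma~\ref{lem-notch}, each of the other $m$ terms in \eqref{eq-ims} obeys a bound of the same form under one linear condition on $f$.
As $\sum_j\|\chi_jf\|^2=\|f\|^2$, the lemma is proved.
\end{proof}

We turn to upper bounds. For $\Omega\in\cP$, give a notch of half-opening $\varphi$ the weight $1$ if $\varphi\ge\pi/6$ and the weight $2$ if $\varphi<\pi/6$.
Let $N(\Omega)$ be the sum of the weights of all notches.

\begin{lemma}\label{lem-up}
Let $\Omega\in\cP$ and $k\in\NN$.
\begin{itemize}
\item[(a)] If $\kappa\le\kappa_0$ on some smooth arc of $\Sigma$, then $E_k(\Omega,\beta)\le-\beta^2+\kappa_0\beta+C$ for large $\beta$.
\item[(b)] If $k\le N(\Omega)$, then there is $\varepsilon>0$ such that $E_k(\Omega,\beta)\le-(1+\varepsilon)\beta^2$ for large $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Over a short piece $I$ of the arc use the arc length $s$ and the distance $t\in(0,a)$ to $\Sigma$ as coordinates, with $a$ small. The area element is
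$(1+t\kappa(s))\,\dd s\,\dd t$. Let $f=g(s)\xi(t)e^{-\beta t}$, where $g$ runs through a fixed $k$-dimensional subspace of $C_0^\infty(I)$, and
$\xi$ is a smooth cutoff equal to $1$ near $0$ and to $0$ near $a$. Since
$\int_0^\infty2\beta^2e^{-2\beta t}(1+t\kappa)\,\dd t=\beta+\kappa/2$, we have, uniformly for $\int_I|g|^2\dd s=1$,
\[
h_\beta(f)+\beta^2\|f\|^2=\frac12\int_I\kappa|g|^2\,\dd s+O(\beta^{-1}),\qquad\|f\|^2=\frac1{2\beta}+O(\beta^{-2}).
\]
This gives (a).

(b) We exhibit eigenfunctions for $q_{\varphi,1}$. Let $e_\alpha(x):=\exp\big(-\tau(x_1\cos\alpha+x_2\sin\alpha)\big)$, so that $\Delta e_\alpha=\tau^2e_\alpha$.
On the side $\omega=\varphi$ of $U_\varphi$, the outer normal derivative of $e_\alpha$ is $\tau\sin(\varphi-\alpha)\,e_\alpha$, and $e_0=e_{2\varphi}$.
It follows that $e_0$ with $\tau=1/\sin\varphi$ is an eigenfunction for any $\varphi<\pi/2$. For $\varphi<\pi/6$ a second one is
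\[
e_{2\varphi}+e_{-2\varphi}-\frac{1+\tau\sin\varphi}{1-\tau\sin\varphi}\,e_0,\qquad\tau=\frac1{\sin3\varphi}.
\]
Indeed, both functions are even in $x_2$, satisfy the boundary condition on $\omega=\varphi$, and decay exponentially in $U_\varphi$;
for the second one the decay uses $3\varphi<\pi/2$. The eigenvalues $-1/\sin^2\varphi$ and $-1/\sin^23\varphi$ are distinct and less than $-1$.
They are known, see \cite{lp} and~\cite{lyal}.

Cutting these functions off at a large radius, we obtain for each notch $P$ a subspace $V_P\subset C_0^\infty(\RR^2)$, of dimension equal to the weight of $P$,
such that $q_{\varphi,1}(Z)<-(1+2\varepsilon)\|Z\|^2_{L^2(U_\varphi)}$ for $0\ne Z\in V_P$, with some $\varepsilon>0$.
As $\beta\to+\infty$, the sets $\beta(\Omega^\ext-P)$ converge locally to a rotated copy of $U_\varphi$, and their sides converge in $C^1$ to its sides.
Hence, after the same rotation, the Rayleigh quotients of the functions $Z(\beta(x-P))$, $0\ne Z\in V_P$, do not exceed $-(1+\varepsilon)\beta^2$ for large $\beta$.
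The functions attached to different notches have disjoint supports, and (b) follows.
\end{proof}

The last lemma allows us to remove the corners when $\beta$ is fixed.

\begin{lemma}\label{lem-smooth}
Let $\Omega$ be star-shaped and $\beta>0$. There are smooth star-shaped domains $\Omega_n$ with the same perimeter as $\Omega$ such that
$E_k(\Omega_n,\beta)\to E_k(\Omega,\beta)$ for every $k$. The same is true with the area in place of the perimeter.
\end{lemma}

\begin{proof}
Let $\Omega=\{r<e^{p(\omega)}\}$. Mollify $p$ and add constants tending to zero so as to restore the perimeter or the area.
This gives smooth functions $p_n$ such that $p_n\to p$ uniformly and $p_n'\to p'$ boundedly and almost everywhere. Set $\Omega_n:=\{r<e^{p_n(\omega)}\}$.
In the coordinates $y=\log r-p(\omega)>0$ and $\omega$ we have
\begin{align*}
h_\beta(f)&=\iint\big(|f_y|^2+|f_\omega-p'f_y|^2\big)\,\dd y\,\dd\omega-\beta\int e^p\sqrt{1+p'^2}\,|f(0,\omega)|^2\,\dd\omega,\\
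\|f\|^2&=\iint e^{2y+2p}|f|^2\,\dd y\,\dd\omega,
\end{align*}
and the same formulas hold for $\Omega_n$ with $p_n$ in place of $p$. All these forms are defined on one Hilbert space $X$, whose norm is given by the
$L^2$ norms of $f_y$, $f_\omega$ and $e^yf$. For fixed $f\in X$ they converge by dominated convergence, whence $\limsup_nE_k(\Omega_n,\beta)\le E_k(\Omega,\beta)$.

Conversely, let $E<0$ and suppose that $E_k(\Omega_n,\beta)\le E$ along a subsequence. On the span $F_n$ of the first $k$ eigenfunctions for $\Omega_n$ one has
\begin{equation}\label{eq-neg}
h_\beta(f)+|E|\,\|f\|^2\le0,
\end{equation}
with both terms computed for $p_n$. Thus $\|f\|_X\le C\|f(0,\cdot)\|_{L^2}$ on $F_n$, uniformly in $n$. Choose in $F_n$ a basis whose traces at $y=0$ are orthonormal, and pass to
weak limits in $X$. The trace map is compact, so the limits have orthonormal traces and span a $k$-dimensional space. If $f_n\to f$ weakly in $X$, then the boundary terms converge, and
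\[
(f_n)_\omega-p_n'(f_n)_y\to f_\omega-p'f_y,\qquad e^{y+p_n}f_n\to e^{y+p}f
\]
weakly in $L^2$. By weak lower semicontinuity, \eqref{eq-neg} holds for $p$ on the limit space. Hence $E_k(\Omega,\beta)\le E$.
Since $E_k(\Omega,\beta)\le0$ in any case, we conclude that $\liminf_nE_k(\Omega_n,\beta)\ge E_k(\Omega,\beta)$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

We first work with the unit disk and rescale at the end. Let $\beta\ge64$, and define $\eta$ and $\gamma\in(0,\pi/4)$ by
\[
\eta:=\frac{3}{2\sqrt\beta}\le\frac3{16},\qquad\sin\gamma=\frac\eta{\sqrt2}.
\]
Put $d:=\cos\gamma-\sin\gamma>0$ and
\[
\Omega:=B_1\setminus\big\{x:\ x_1-d\ge|x_2|\big\}.
\]
This domain is star-shaped. Its boundary consists of the arc $\gamma\le\omega\le2\pi-\gamma$ of the unit circle and of two perpendicular segments of length $\eta$,
which join the notch $P=(d,0)$ to the points $(\cos\gamma,\pm\sin\gamma)$. Its perimeter is $2\pi R$ with
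\[
R=R(\beta)=1+\frac{\eta-\gamma}{\pi}.
\]
We have $\eta/\sqrt2\le\gamma\le\tan\gamma=\eta/\sqrt{2-\eta^2}\le5\eta/7$. Using $3<\pi<22/7$ we obtain
\begin{equation}\label{eq-R}
\frac\eta{11}<R-1<\frac\eta{10}<0.02.
\end{equation}

Let $Q$ be the open square which has the two segments as sides, and let $S:=\{r>1,\ \gamma<\omega<2\pi-\gamma\}$. Both sets lie in $\Omega^\ext$.
They are disjoint, because the four vertices of $Q$ belong to the convex sector $|\omega|\le\gamma$. Dropping the gradient outside $Q\cup S$ and applying
Lemma~\ref{lem-strip} on $S$, we get
\begin{equation}\label{eq-br}
h_\beta(f)\ge h_Q(f)+\big(-\beta^2+\beta-\tfrac12\big)\,\|f\|^2_{L^2(\Omega^\ext\setminus Q)}.
\end{equation}
Here $h_Q$ is the form of the Laplacian in $Q$ with the Robin condition on the two segments and the Neumann condition on the other two sides.

The variables in $h_Q$ separate. Its second eigenvalue is $\mu_1+\mu_2$, where $\mu_1<\mu_2$ are the lowest eigenvalues of $g\mapsto-g''$ on $(0,\eta)$ with
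$g'(0)+\beta g(0)=g'(\eta)=0$. One has $\mu_1=-\tau^2$ with $\tau\tanh(\tau\eta)=\beta$. Then $\tau>\beta$, and
\[
-\mu_1\le\beta^2\coth^2(\beta\eta)=\beta^2+\frac{\beta^2}{\sinh^2(3\sqrt\beta/2)}\le\beta^2+1,
\]
where the last step uses $\sinh y\ge y^3/6$. Imposing the single condition $g(0)=0$ shows that
\[
\mu_2\ge\frac{\pi^2}{4\eta^2}=\frac{\pi^2\beta}{9}>1.09\,\beta.
\]
So $\mu_1+\mu_2>-\beta^2+\beta-\frac12$. Applying \eqref{eq-br} to the functions whose restriction to $Q$ is orthogonal to the ground state of $h_Q$, we find
\[
E_2(\Omega,\beta)\ge-\beta^2+\beta-\tfrac12.
\]
On the other hand, \eqref{eq-disk} gives $E_2(B_R,\beta)\le-\beta^2+\beta/R+\frac12$. By \eqref{eq-R},
\[
E_2(\Omega,\beta)-E_2(B_R,\beta)\ge\frac{\beta(R-1)}{R}-1>\frac{3\sqrt\beta}{22\cdot1.02}-1\ge\frac{24}{22.44}-1>0.
\]

To see that $E_2(\Omega,\beta)<0$, restrict the function $r^{-1/2}e^{-(\beta-1/2)(r-1)}\sin2\omega$ to the parts $\pi/2<\omega<\pi$ and $\pi<\omega<3\pi/2$ of $S$,
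and extend each restriction by zero. These two trial functions have disjoint supports up to a null set, and by \eqref{eq-sub} their Rayleigh quotients are at most
$-(\beta-\frac12)^2+\frac{15}4<0$.

The function $\beta\mapsto\beta R(\beta)$ is continuous on $[64,+\infty)$, is less than $66$ at $\beta=64$, and tends to infinity. It therefore takes every value in $[66,+\infty)$.
By \eqref{eq-scale}, for each pair $(\beta,R)$ allowed in the theorem, a suitable dilation of one of the domains just constructed has perimeter $2\pi R$ and satisfies both strict inequalities.
Lemma~\ref{lem-smooth} replaces it by a smooth one.\qed

\section{Proof of Theorem~\ref{thm2}}

When $\Sigma$ is traversed counterclockwise, the angle $\vartheta$ of the tangent satisfies $\dd\vartheta=\kappa\,\dd s$ on the smooth arcs. At a notch of half-opening $\varphi$ it jumps by $-\theta$, where
$\theta:=\pi-2\varphi$, and at the other corners its jumps are non-negative. The total increment is $2\pi$. For $\theta\in(0,\pi)$ we put
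\[
\gamma(\theta):=\arcsin\Big(\frac12\sin\frac\theta2\Big)\in\Big(0,\frac\theta2\Big),\qquad L(\theta):=2\pi+\theta-4\gamma(\theta).
\]
Then $L'(\theta)=1-\cos(\theta/2)/\cos\gamma(\theta)>0$, $L(0+)=2\pi$ and $L(2\pi/3)=2\pi c_2$.

\begin{proof}[Proof of \textup{(a)}]
If $N(\Omega)\ge k$, the upper limit is $-\infty$ by Lemma~\ref{lem-up}(b). Assume that $N(\Omega)\le k-1$, and let $\kappa_*$ be the infimum of $\kappa$ over the smooth arcs.
By Lemma~\ref{lem-up}(a) the upper limit is at most $\kappa_*$, so it suffices to show that
\begin{equation}\label{eq-geom}
\kappa_*|\Sigma|\le2\pi c_k.
\end{equation}
A notch of weight $1$ has $\theta\le2\pi/3$, and a notch of weight $2$ has $\theta<\pi<4\pi/3$. Summing over the notches we obtain
\[
\kappa_*|\Sigma|\le\int_\Sigma\kappa\,\dd s\le2\pi+\sum\theta\le2\pi+\frac{2\pi}3N(\Omega).
\]
This proves \eqref{eq-geom} if $k\ne2$, and also if $k=2$ and there is no notch.

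It remains to treat $k=2$ with exactly one notch, for which $\theta\le2\pi/3$. Here we use that the curve is closed. We may assume that $\kappa_*>0$ and, by scaling, that $\kappa_*=1$.
Start the traversal at the notch. Then $\vartheta$ is strictly increasing with $\dd\vartheta\ge\dd s$, and after a rotation it runs from $-\pi-\theta/2$ to $\pi+\theta/2$.
Since $\int_\Sigma\cos\vartheta\,\dd s=0$, we have, with $\gamma=\gamma(\theta)$,
\[
|\Sigma|=\int_\Sigma\Big(1+\frac{\cos\vartheta}{\cos\gamma}\Big)\dd s
\le\int_{-\pi-\theta/2}^{\pi+\theta/2}\Big(1+\frac{\cos\vartheta}{\cos\gamma}\Big)_+\dd\vartheta.
\]
The expression in parentheses is negative exactly for $|\vartheta\pm\pi|<\gamma$. Therefore, the last integral equals
\[
2\pi+\theta-4\gamma+\frac{4\sin\gamma-2\sin(\theta/2)}{\cos\gamma}=L(\theta)\le L\Big(\frac{2\pi}3\Big)=2\pi c_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
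For $k=1$ take the disk and apply Lemmas~\ref{lem-main} and~\ref{lem-up}(a) together with \eqref{eq-scale}. For $k\ge2$ and $\theta\in(0,2\pi/3)$ we construct a star-shaped domain
$\Omega_{k,\theta}\in\cP$ which is bounded by arcs with $\kappa=1$ and has exactly $k-1$ notches, all of half-opening $(\pi-\theta)/2>\pi/6$.

Let $k=2$ and $\gamma=\gamma(\theta)$. Denote by $D_\pm$ the unit disks centered at $(\pm2\sin\gamma,0)$, and set
\[
\Omega_{2,\theta}:=B_1\cap\big(D_+\cup D_-\cup\{x_2<0\}\big).
\]
In the upper half-plane, $\partial D_\pm$ meets $\partial B_1$ at $(\pm\sin\gamma,\cos\gamma)$, and the circles $\partial D_+$ and $\partial D_-$ meet at $P=(0,\cos(\theta/2))$, because $2\sin\gamma=\sin(\theta/2)$.
Hence $\Omega_{2,\theta}$ is the unit disk with the curvilinear triangle spanned by these three points removed. It is star-shaped, as all three disks contain the origin.
Its boundary consists of an arc of length $2\pi-2\gamma$ and two arcs of length $\theta/2-\gamma$. The tangent angle jumps by $2\gamma$ at $(\pm\sin\gamma,\cos\gamma)$ and by $-\theta$ at $P$.
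So $P$ is the only notch, and the perimeter is $L(\theta)$.

Let $k\ge3$ and $m:=k-1$. Write $\mathbf e(\alpha):=(\cos\alpha,\sin\alpha)$ and $\varrho:=\sin(\theta/2)/\sin(\pi/m)$, and consider the arc
\[
x(\alpha)=(\varrho,0)+\mathbf e(\alpha),\qquad|\alpha|\le\frac\pi m+\frac\theta2.
\]
Its endpoints are $\big(\varrho\cos(\pi/m)+\cos(\theta/2)\big)\,\mathbf e(\pm\pi/m)$. Since $\pi/m+\theta/2<\pi$, the arc meets the axis $x_2=0$ only at $\alpha=0$, and
\[
x(\alpha)\cdot\mathbf e(\alpha)=1+\varrho\cos\alpha\ge\cos^2\frac\theta2+\sin\frac\theta2\cos\frac\theta2\cot\frac\pi m>0.
\]
Thus the polar angle increases along the arc from $-\pi/m$ to $\pi/m$, with a positive derivative. The $m$ copies of the arc obtained by rotations through multiples of $2\pi/m$ therefore bound a
star-shaped domain $\Omega_{k,\theta}$. At each junction the tangent angle jumps by $-\theta$, and the perimeter is $2\pi+m\theta$.

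In both cases Lemmas~\ref{lem-main} and~\ref{lem-up}(a) give
\begin{equation}\label{eq-fin}
E_k(\Omega_{k,\theta},\beta)=-\beta^2+\beta+O(1)\text{ as }\beta\to+\infty.
\end{equation}
The perimeter $\ell$ of $\Omega_{k,\theta}$ tends to $2\pi c_k$ as $\theta\to2\pi/3$. The dilation to perimeter $2\pi R$ produces arcs of curvature $\kappa=\ell/(2\pi R)$, and by \eqref{eq-scale} it turns
\eqref{eq-fin} into the required asymptotics.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first claim follows from Theorem~\ref{thm2}(b), applied with $\varepsilon/2$, together with \eqref{eq-disk} and Lemma~\ref{lem-smooth}.
For the second one, note that $\Omega_{3,\theta}$ is the union of two distinct unit disks, so its area is $\pi R_0^2$ with $R_0>1$. For $k\ge3$ and large $\beta$, \eqref{eq-fin} and \eqref{eq-disk} imply
\[
E_k(\Omega_{3,\theta},\beta)\ge E_3(\Omega_{3,\theta},\beta)\ge-\beta^2+\beta-C>E_k(B_{R_0},\beta).
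\]
It remains to rescale and to use Lemma~\ref{lem-smooth}.
\end{proof}

\begin{remark}
As $\theta\to0$, the radial function of $\Omega_{2,\theta}$ tends to $1$ in the Lipschitz norm, while $L(\theta)>2\pi$ for every $\theta>0$. Mollification does not increase the Lipschitz constant.
Hence every $C^1$ neighborhood of the disk contains, for all large $\beta$, smooth counterexamples to the fixed-perimeter version of \eqref{eq-conj}.

Three questions are not decided here. The first is \eqref{eq-conj} under the area constraint: the domains used above for $k=2$ are smaller in area than the unit disk, so they do not contradict it in this way.
The second is the fixed-perimeter inequality for convex domains, which have no notches. Finally, in Theorem~\ref{thm2}(a) the domain is fixed before $\beta$ tends to infinity.
If the supremum over $\Omega$ is taken first, our results give $c_k$ only as a lower bound for the coefficient of $\beta/R$.
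\end{remark}

\end{document}
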